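\documentclass[12pt]{article}

\usepackage{latexsym,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\z}{\mathbb Z}
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{An elementary proof of Button's theorem on LERF groups of deficiency 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Button proved that a LERF group of deficiency 1 with virtual first Betti
number at least 2 is large, unless it is $\z\times\z$ or the Klein bottle
group. We give a short self-contained proof, using the Euler characteristic
of one finite graph and the determinant of one matrix. The same graph yields
his largeness results for 1-relator groups of height 1 and for reducible
free-by-cyclic groups.
\end{abstract}

\section{Introduction}

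A group is large if some subgroup of finite index maps onto a free group of
rank 2, and it is LERF if each of its finitely generated subgroups is closed
in the profinite topology. A presentation has deficiency 1 if it has $n$
generators and $n-1$ relators. One relator fewer forces largeness, by
B.\,Baumslag and Pride \cite{bp}, but in deficiency 1 further hypotheses are
needed. Our subject is Theorem 3.3 of Button's paper \cite{but}:
{\it if a LERF group of deficiency 1 has a finite index subgroup with first
Betti number at least 2, then it is large, $\z\times\z$ or the Klein bottle
group.}

The proof in \cite{but} first combines results of Bieri and Strebel
\cite{bs78}, Lubotzky \cite{lub}, and Blass and Neumann to show that, if the
group is not large, then every homomorphism onto $\z$ has finitely generated
kernel. This is translated into a statement about the Bieri-Neumann-Strebel
(BNS) invariant \cite{bns}, and a theorem of Dunfield \cite{dun} then makes the
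multivariable Alexander polynomial trivial. A specialisation formula gives the
one variable polynomials. The argument ends either with Kochloukova's theorem
\cite{ko} or with the mod $p$ polynomials of all finite index subgroups.

Later work offers other routes, but these are deeper. Kielak \cite{kie}
describes the BNS invariant of a free-by-cyclic group using determinants over
skew fields. The hypothesis on Betti numbers can even be dropped, with $\z$ as
one more exception, by combining \cite{but} Theorem 3.1 with the largeness of
free-by-cyclic groups \cite{fbc}. That stronger statement, which we do not
reprove, rests on \cite{ko} and on the work of Hagen and Wise \cite{hw} and
Agol \cite{ag}.

The proof given here needs only covering spaces and linear algebra, and is
complete by the end of Section 3. In Section 2 we obtain the finitely
generated kernels by counting the vertices and edges of a graph of cosets.
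This is Lubotzky's idea, arranged so that no splitting theorem is required and
ascending HNN extensions are not a separate case.

The main simplification is in Section 3. We keep Button's idea that a Newton
polytope must shrink to a point, but we work with a homomorphism onto $\z^2$,
whatever the Betti number is. The abelianised kernel then has a square
presentation matrix, and the Cayley-Hamilton trick shows that this matrix is
invertible. So the kernel is perfect, and residual finiteness makes it
trivial. The BNS invariant, Dunfield's theorem, the specialisation formula,
Kochloukova's theorem and reduction mod $p$ all disappear.

Sections 4 and 5 deduce the other largeness results announced in the abstract
of \cite{but} from Section 2, removing an appeal to Zelmanov's theorem and a
computer calculation. Section 6 poses two questions.

\section{Groups which are not large}

Let $\chi$ be a homomorphism from a finitely presented group $G$ onto $\z$.
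Take a finite presentation on generators $t,a_1,\ldots,a_k$ with $\chi(t)=1$
and $\chi(a_i)=0$, so that $\ker\chi$ is the normal closure of the $a_i$. Put
$a_{i,j}=t^{-j}a_it^j$. Every relator has exponent sum zero in $t$. Hence
there is $h\geq 1$ such that, after conjugation by powers of $t$, all the
relators are words in the $a_{i,j}$ with $0\leq j\leq h$. Define
\[A=\langle a_{i,j}:0\leq j<h\rangle,\qquad
B=\langle a_{i,j}:0\leq j\leq h\rangle=\langle A,t^{-1}At\rangle.\]

\begin{lem}\label{graph}
If $G$ is not large then $\theta(A)=\theta(\ker\chi)$ for every homomorphism
$\theta$ from $G$ onto a finite group $Q$.
\end{lem}
\begin{proof}
Present $G$ on the generators $t$ and $a_{i,j}$ for $0\leq j\leq h$. The
relators are the old ones, which now do not involve $t$, together with
\begin{equation}\label{sq}
a_{i,j}\,t\,a_{i,j+1}^{-1}\,t^{-1}\qquad(0\leq j<h).
\end{equation}
Denote images in $Q$ by bars. Let $X$ be the cover of the presentation
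2-complex with $\pi_1X=\ker\theta$. Its vertex set is $Q$, and each generator
$s$ gives an edge from $q$ to $q\bar s$.

Let $\Gamma$ be the graph with a vertex for each coset $q\bar B$ and an edge
for each coset $q\bar A$, running from $q\bar B$ to $q\bar t\bar B$. The
endpoints are well defined because $A$ and $t^{-1}At$ lie in $B$. Map the
1-skeleton of $X$ onto $\Gamma$ by sending the vertex $q$ to $q\bar B$, sending
the $t$-edge leaving $q$ to the edge $q\bar A$, and collapsing all other
edges. A lift of an old relator goes to a point, and a lift of (\ref{sq}) goes
to an edge followed by its reverse, so the map extends over $X$. Any two
vertices with the same image are joined by a path of collapsed edges, so every
edge loop in $\Gamma$ is the image of a loop in $X$. Thus $\ker\theta$ maps
onto $\pi_1\Gamma$, which is free of rank
\[1+[Q:\bar A]-[Q:\bar B].\]

As $G$ is not large, this rank is at most 1 and so $\bar A=\bar B$. Hence
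$\bar t^{-1}\bar A\bar t\leq\bar A$, with equality because $Q$ is finite. Since
$\bar A$ contains every $\bar a_i$, it is normal in $Q$. It is therefore the
normal closure of the $\bar a_i$, which is $\theta(\ker\chi)$.
\end{proof}

The following consequence is \cite{def} Theorem 7.3; see also \cite{str}
Proposition B3.4.

\begin{co}\label{fg}
If $G$ is finitely presented, LERF and not large then every homomorphism
$\chi$ from $G$ onto $\z$ has finitely generated kernel.
\end{co}
\begin{proof}
By Lemma \ref{graph}, no finite quotient of $G$ separates an element of
$\ker\chi$ from the finitely generated subgroup $A\leq\ker\chi$. So
$\ker\chi=A$.
\end{proof}

\section{LERF groups of deficiency 1}

We allow trivial relators, so the groups with a deficiency 1 presentation are
those of deficiency at least 1. This class is closed under passing to finite
index subgroups, because a finite cover of a 2-complex of Euler characteristic
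0 again has Euler characteristic 0. Being LERF and not being large also pass
to finite index subgroups. We write $N'$ for the commutator subgroup of $N$.

Both devices in the next proof are classical. Square presentation matrices in
two variables are familiar from links with two components \cite{cs}, and Bieri
and Strebel \cite{bs80} use annihilators to detect finite generation of a
module over a subring.

\begin{lem}\label{det}
Let $G$ have a deficiency 1 presentation, and suppose that every homomorphism
from $G$ onto $\z$ has finitely generated kernel. If $N$ is the kernel of a
homomorphism $\phi$ from $G$ onto $\z^2$ then $N=N'$.
\end{lem}
\begin{proof}
Conjugation makes $M=N/N'$ a module over the group ring $\Lambda=\z[\z^2]$.
Write $G$ as the quotient of a free group $F$ of rank $m+1$ by $m$ relators.
By Nielsen moves (Euclid's algorithm) we may assume that two of the generators
map to a basis of $\z^2$ and the others map to the identity. The kernel $S$ of
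$F\rightarrow\z^2$ is then the fundamental group of the square grid with $m-1$
loops attached at each vertex. The unit squares and these loops form a basis
for the first homology $S/S'$ of this graph, and $\z^2$ permutes them freely
with $m$ orbits. So $S/S'\cong\Lambda^m$, and factoring out the $m$ relators
gives
\[M\cong\Lambda^m/P\Lambda^m\]
for an $m\times m$ matrix $P$. We must show that $\Delta=\det P$ is a unit.

Let $x,y$ be any basis of $\z^2$, written multiplicatively, and regard elements
of $\Lambda$ as Laurent polynomials in $y$ over $\z[x^{\pm1}]$. By hypothesis
the group $\phi^{-1}(\langle x\rangle)$ is finitely generated, say by a lift of
$x$ together with finitely many elements of $N$. The conjugates of these
elements by powers of the lift generate $N$, so their images $v_1,\ldots,v_r$
generate $M$ over $\z[x^{\pm1}]$. Write $yv_i=\sum_jc_{ij}v_j$, where the
matrix $C=(c_{ij})$ has entries in $\z[x^{\pm1}]$. Multiplying by the adjugate
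of $yI-C$ shows that the monic polynomial $f=\det(yI-C)$ annihilates $M$. Hence
$fI_m=PW$ for some matrix $W$ over $\Lambda$, and so $\Delta$ divides $f^m$.
Comparing leading coefficients, we find that
\begin{quote}
$(*)$\quad $\Delta\neq0$ and, for every basis $x,y$, the coefficient of the
highest power of $y$ in $\Delta$ is a unit $\pm x^k$ of $\z[x^{\pm1}]$.
\end{quote}

Suppose that $\Delta$ has more than one term. Then the convex hull of its
support in $\z^2$ has a supporting line through at least two points of the
support. Choose the basis so that $x$ is parallel to this line and, on
inverting $y$ if necessary, so that the line carries the highest power of $y$.
The leading coefficient now has at least two terms, contrary to $(*)$. So
$\Delta$ has a single term, whose coefficient is $\pm1$ by $(*)$. Thus $P$ is
invertible and $M=0$.
\end{proof}

To pass from a perfect kernel to a trivial one we pull back a cyclic subgroup
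of a finite quotient, as is done in \cite{def} Proposition 3.4.

\begin{thm}[Button]\label{main}
Let $G$ be a LERF group with a deficiency 1 presentation, and suppose that
some finite index subgroup $H$ has first Betti number at least 2. Then $G$ is
large, $\z\times\z$ or the Klein bottle group.
\end{thm}
\begin{proof}
Assume that $G$ is not large, and let $N$ be the kernel of a homomorphism
$\phi$ from $H$ onto $\z^2$. Suppose that $1\neq g\in N$. As $H$ is residually
finite, there is a homomorphism $\theta$ from $H$ to a finite group with
$\theta(g)\neq1$. The subgroup $L=\theta^{-1}(\langle\theta(g)\rangle)$ has
finite index, so $\phi(L)\cong\z^2$. Corollary \ref{fg} and Lemma \ref{det},
applied to $L$, show that $L\cap N$ is perfect. But $\theta$ maps $L\cap N$ onto
the non-trivial cyclic group $\langle\theta(g)\rangle$, a contradiction. Hence
$N=1$ and $H\cong\z^2$.

The identification of $G$ is now routine. Let $Y$ be the universal cover of
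the 2-complex of a deficiency 1 presentation for $G$. Its cellular chain groups
are free modules over the domain $\z[H]$, and their ranks have alternating sum
0. Both $H_0(Y)=\z$ and $H_1(Y)=0$ have rank 0 over $\z[H]$, so $H_2(Y)$ does
too. Being a submodule of a free module, $H_2(Y)$ is zero. Thus $G$ acts freely
on a contractible 2-complex and so is torsion free. Having more generators
than relators, $G$ maps onto $\z$. The kernel meets $H$ in a copy of $\z$, so it
is torsion free and virtually $\z$, hence infinite cyclic. Therefore
$G=\z\rtimes\z$, which is $\z\times\z$ or the Klein bottle group.
\end{proof}

\section{1-relator groups of height 1}

A relator of height 1 is a word
$w=ta^{i_1}t^{-1}a^{i_2}\cdots ta^{i_{2l-1}}t^{-1}a^{i_{2l}}$. The next
statement combines Theorem 4.1 and Corollary 4.2 of \cite{but}. Our proof of the
dichotomy is essentially the original one. The criterion for largeness was
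obtained there from Zelmanov's theorem on pro-$p$ groups, which turns out to be
unnecessary.

\begin{thm}[Button]
Let $G=\langle a,t\,|\,w\rangle$ with $w$ of height 1. If $G$ is not large then
all its finite quotients are metacyclic and its finite index subgroups
intersect in $G''$. Moreover $G$ is large if and only if it has a finite index
subgroup $H$ such that $H/H'$ needs at least 3 generators.
\end{thm}
\begin{proof}
Since $t^{-1}wt$ is a word in $a$ and $t^{-1}at$, we can take
$A=\langle a\rangle$ in Lemma \ref{graph}. So if $G$ is not large then the image
of $\langle a\rangle$ in any finite quotient is normal, and that quotient is
metacyclic. Hence $G''$ lies in every finite index subgroup. The intersection
of these subgroups is no bigger, because finitely generated metabelian groups
are residually finite \cite{hall}.

If $H/H'$ needs 3 generators then $H$ maps onto $(\z/p\z)^3$ for some prime $p$.
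This group is then a quotient of a subgroup of a finite quotient of $G$.
Subgroups and quotients of metacyclic groups are metacyclic, so $G$ must be
large. Conversely a large group has a finite index subgroup mapping onto a free
group of rank 3.
\end{proof}

\section{Reducible free-by-cyclic groups}

Let $F$ be free of finite rank and let $G=F\rtimes_\alpha\langle t\rangle$. If
$\alpha$ is reducible then, on passing to a finite index subgroup and changing
$t$, we may assume that $\alpha(R)=R$ for a proper non-trivial free factor $R$.
Killing $R$ gives a free-by-cyclic quotient
$G_q=\overline F\rtimes\langle t\rangle$.

Theorem 2.1 of \cite{but} says that $G$ is large, provided that all groups
$F_n\rtimes\z$ with $n\geq2$ have virtual first Betti number at least 2. Its
proof applies this assumption to both $R\rtimes\z$ and $G_q$. Only the second is
needed, and for $\overline F\cong\z$ it holds automatically.

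\begin{thm}
If $G_q$ has a finite index subgroup $U$ with first Betti number at least 2
then $G$ is large.
\end{thm}
\begin{proof}
Choose $k\geq1$ such that $u=t^k$ lies in $U$ and acts trivially on
$H_1(R;\z/2\z)$. The group $(U\cap\overline F)\rtimes\langle u\rangle$ has finite
index in $U$, so it has a homomorphism onto $\z$ which kills $u$. Pulling back,
we get a finite index subgroup $H=E\rtimes\langle u\rangle$ of $G$, where
$R\leq E\leq F$, and a homomorphism $\chi$ from $H$ onto $\z$ which kills $u$ and
$R$. By the Kurosh subgroup theorem $R$ is a free factor of $E$. So $E$ has a
free basis containing an element $a\in R$ and an element $s$ with $\chi(s)=1$,
such that $\chi$ kills all basis elements other than $s$.

For $m\geq1$ put $H_m=\chi^{-1}(m\z)=E_m\rtimes\langle u\rangle$, where
$E_m=E\cap H_m$. The elements $s^ias^{-i}$ for $0\leq i<m$ belong to a Schreier
basis of $E_m$, so their classes in $V=H_1(E_m;\z/2\z)$ are independent. Each of
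these classes is fixed by $u$, because $us^iu^{-1}\in E_ms^i$, the elements $a$
and $uau^{-1}$ agree in $H_1(R;\z/2\z)$, and $s^iRs^{-i}\leq E_m$. Thus the kernel
of $u-1$ on $V$ has dimension at least $m$. So does its cokernel, which is a
finite quotient of $H_m$.

On the other hand $H_m=\langle\ker\chi,s^m\rangle$, and every finite quotient of
$H_m$ factors through the image of $H_m$ in a finite quotient of $H$. If $H$
were not large then, by Lemma \ref{graph}, such a quotient would be generated by
the images of $s^m$ and of a fixed finitely generated group $A$. This is
impossible for large $m$.
\end{proof}

The large word hyperbolic group of \cite{but} Corollary 2.4 is a double
$(F_3*F_3)\rtimes_{\alpha*\alpha}\z$. We have nothing to add to the proof of
hyperbolicity, but largeness holds for every $\alpha$ and needs no computer. Let
$l$ be the order of $\alpha$ on $V=H_1(F_3;\z/2\z)$. Then the double maps onto
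$(V*V)\rtimes\z/l\z$, in which the kernel of $V*V\rightarrow V\times V$ is a
non-abelian free subgroup of finite index.

\section{Problems}

\noindent
{\bf 1.} Is there an elementary proof that every non-cyclic LERF group of
deficiency 1 has virtual first Betti number at least 2?\\
{\bf Notes:} The statement is true by the results quoted in the introduction.
Such a proof would remove the Betti number hypothesis from Theorem \ref{main}
without cube complexes.

\medskip\noindent
{\bf 2.} (Button \cite{but}) Does Theorem \ref{main} hold for residually finite
groups?\\
{\bf Notes:} Beyond residual finiteness, our proof uses separability only in
Corollary \ref{fg}, and there only for the explicit subgroups $A$ of Section 2.

\end{document}
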